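\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HdC}{\mathbf H^{2}_{\mathbb C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\be}{{\bf e}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}

\begin{document}

\title{Complex hyperbolic free groups with infinitely many parabolic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
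\maketitle

\begin{abstract}
\noindent
Parker and Will found a one parameter family of representations of the free
group of rank two in ${\rm SU}(2,1)$ with seven parabolic classes. We
construct a one parameter family of discrete and faithful representations of
a free group of finite rank with infinitely many parabolic classes. Their
domains of discontinuity are non-empty, which disproves a conjecture of
Apanasov. In rank two we obtain infinitely many parabolic classes for
representations that are faithful but not discrete. We also show that the
representations of Parker and Will are not all discrete and faithful, and
that one of them has an eighth parabolic class.
\end{abstract}

\section{Introduction}

This paper concerns representations $\rho$ of a finitely generated free group
$F$ in ${\rm PU}(2,1)$, the group of holomorphic isometries of the complex
hyperbolic plane $\HdC$. Since $F$ is free, they all lift to ${\rm SU}(2,1)$.
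A \textit{parabolic class} of $\rho$ is a conjugacy class of maximal cyclic
subgroups of $F$ whose generators are sent to parabolic maps. If $\rho$ is
discrete and faithful, the parabolic classes correspond to the cusps of
$\rho(F)$, that is, to its orbits of parabolic fixed points. We ask how many
parabolic classes there can be.

Our starting point is a theorem of Parker and Will \cite[Corollary 4.8]{PW1}.
They found a one parameter family of pairs $(A,B)$ in ${\rm SU}(2,1)$ for
which the seven elements
\begin{equation}\label{eq-seven}
A,\quad B,\quad AB,\quad AB^{-1},\quad AB^2,\quad A^2B,\quad [A,B]
\end{equation}
are parabolic. They asked whether any, or all, of these groups are discrete
and free, and whether further elements can be parabolic. Discrete free groups
in which $A$, $B$, $AB$ and $[A,B]$ are parabolic were obtained by Schwartz
\cite{Sch} (see \cite{GoPr} for a recent short proof) and by Parker and Will
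\cite{PW2}.

For discrete groups there is a natural barrier. A geometrically finite group
has finitely many cusps \cite{Bow}. By Sullivan's theorem \cite{Su}, so does
every finitely generated discrete subgroup of ${\rm PSL}(2,\C)$. Kapovich and
Potyagailo \cite{K1,KP} showed that Sullivan's theorem fails in real
hyperbolic 4-space. In ${\rm PU}(2,1)$, however, Kapovich's survey
\cite[Section 10]{K2} records that the only known finitely generated,
geometrically infinite groups come from singular Kodaira fibrations, and that
they are not finitely presentable. In particular they are not free. Apanasov
\cite[Conjecture 4.12]{Ap} conjectured that a finitely generated discrete
subgroup of ${\rm PU}(2,1)$ with non-empty domain of discontinuity is always
geometrically finite.

Our main result passes this barrier (Theorem \ref{thm-main}):

\begin{theorem*}
There is a one parameter family of pairwise non-conjugate, discrete and
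faithful representations of the free group of rank $101$ in ${\rm PU}(2,1)$,
each of which has infinitely many parabolic classes and a non-empty domain of
discontinuity.
\end{theorem*}

Thus cusp finiteness fails for free groups acting on $\HdC$, and Apanasov's
conjecture is false. To our knowledge these are the first finitely presented,
geometrically infinite discrete subgroups of ${\rm PU}(2,1)$.

We use complex reflections in the sides of a right-angled hexagon, of orders
$4$ and $6$ alternately. Granier \cite{Gra} proved discreteness and
faithfulness for the regular hexagon with reflections of order $3$, by means
of a Dirichlet domain; see also Ma and Xie \cite{MX}. Our orders are chosen
to make the Euler characteristic zero, and our side lengths to make one
element parabolic. We prove discreteness by peak reduction, in the style of
Whitehead, on a graph of mirrors. Then we use the Morse theory of Bestvina
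and Brady \cite{BB} to place a parabolic element in a finitely generated free
normal subgroup of infinite index. The use of such normal subgroups to
multiply cusps goes back to \cite{K1,KP}. Morse theory was applied to polygon
groups by Wise \cite{Wi}, and to right-angled Coxeter groups in \cite{JNW}.

Next we return to rank two. If, as in \cite{PW1}, discreteness is not
required, then seven may again be replaced by infinity. We also gain a
parameter and faithfulness (Theorem \ref{thm-rank2}):

\begin{theorem*}
There is a two parameter family of pairs $(A,B)$ in ${\rm SU}(2,1)$ for which
$AB^n$ is parabolic for every $n\in\Z$. For almost all parameters, $A$ and
$B$ freely generate a free group.
\end{theorem*}

Finally, we answer two of the questions asked in \cite{PW1}
(Theorem \ref{thm-eighth}):

\begin{theorem*}
The family of Parker and Will contains an arc of representations none of
which is both discrete and faithful. It also contains a representation with
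an eighth parabolic class.
\end{theorem*}

Our discrete groups do not have rank two, and the free groups in the second
theorem are not discrete, because $B$ is elliptic. We do not decide whether
some member of the family of Parker and Will is discrete and faithful, nor
whether $101$ can be lowered to $2$.

\section{Hexagon groups}

We refer to \cite{Gol} for background on $\HdC$. The Hermitian form
$\la\cdot,\cdot\ra$ is linear in the first variable. An element of
${\rm U}(2,1)$ is parabolic exactly when it is not diagonalisable. If
$\la\bn,\bn\ra=1$, the \textit{complex reflection} with polar vector $\bn$
and angle $\alpha$ is $\bz\mapsto\bz+(e^{i\alpha}-1)\la\bz,\bn\ra\bn$.
Reflections with orthogonal polar vectors commute.

\subsection{The abstract group.}\label{sec-abstract}

In Sections 2 to 4 the indices $j,k\in\{1,2,3\}$ are read modulo $3$. Let
$$
G=\bigl\la r_1,r_2,r_3,s_1,s_2,s_3\ \big|\ r_k^4=s_k^6=1,\
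[r_j,s_k]=1\hbox{ for }j\neq k\bigr\ra .
$$
Label the sides of a right-angled hyperbolic hexagon
$r_1,s_3,r_2,s_1,r_3,s_2$ in cyclic order. Take a copy of the hexagon for each
$g\in G$. For each generator $t$, glue the copies $g$ and $gt$ along their
sides labelled $t$. The resulting complex ${\mathcal X}$ is a right-angled
building. It is simply connected and ${\rm CAT}(-1)$; see \cite{Bou} and
\cite[Chapter II.12]{BH}. The stabiliser of a vertex is conjugate to a group
$\la r_j,s_k\ra\cong\Z_4\times\Z_6$ with $j\ne k$, and its link is the
complete bipartite graph $K_{4,6}$.

Let $E=\Z_4\times\Z_3\times\Z_2^3$, with coordinates
$(x,y,\epsilon_1,\epsilon_2,\epsilon_3)$. Define an epimorphism
$e:G\longrightarrow E$ as follows:
\begin{center}
$r_k$ adds $1$ to $x$ and to $\epsilon_k$,\qquad
$s_k$ adds $1$ to $y$ and to $\epsilon_k$.
\end{center}
Let $K$ be its kernel. The vertex stabilisers inject into $E$, so $K$ acts
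freely and cocompactly on ${\mathcal X}$. Hence $K$ is a torsion-free, word
hyperbolic group.

\subsection{A family of representations.}

Put
$$
c=2+\sqrt2,\qquad \sigma=\sqrt{c^2-1},\qquad\hbox{so that}\quad
c=\sqrt2\,(c-1),\quad \sigma^2=10.656\ldots
$$
Choose a basis $\bn_1,\bn_2,\bn_3$ of $\C^3$, and set $\la\bn_k,\bn_k\ra=1$
and $\la\bn_j,\bn_k\ra=-c$ for $j\neq k$. The Gram matrix has eigenvalues
$1+c$, $1+c$, $1-2c$, so the form has signature $(2,1)$. The span of
$\bn_{k+1}$ and $\bn_{k+2}$ has signature $(1,1)$. Let $\bm_k$ be a positive
unit vector orthogonal to it.

Let $R_k$ be the reflection with polar vector $\bm_k$ and angle $\pi/2$. Let
$S_k(\alpha)$ be the reflection with polar vector $\bn_k$ and angle $\alpha$.
Fix $\tau\in[0,10^{-3}]$, and let the generators of $G$ act on the right on
${\rm U}(2,1)\times E$ by
$$
(M,\eta)\,r_k=\bigl(MR_k,\ \eta+e(r_k)\bigr),\qquad
(M,\eta)\,s_k=\bigl(MS_k(\pi/3+(-1)^{\epsilon_k}\tau),\ \eta+e(s_k)\bigr),
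$$
where $\epsilon_k$ is the coordinate of $\eta$. The words $r_k^4$ and $s_k^6$
act trivially. If $j\neq k$, then $R_j$ commutes with $S_k(\alpha)$ and $r_j$
does not change $\epsilon_k$. We therefore have an action of $G$.

Define $D:G\longrightarrow{\rm U}(2,1)$ by $(I,0)g=(D(g),e(g))$. Then
$$
D(gg')=D(g)D(g')\qquad\hbox{if } g\in K\hbox{ or }g'\in\la r_1,r_2,r_3\ra .
$$

\begin{definition}
We denote by $\rho_\tau:K\longrightarrow{\rm PU}(2,1)$ the representation
given by the restriction of $D$ to $K$.
\end{definition}

Thus $\rho_0$ is the restriction of the representation $r_k\mapsto R_k$,
$s_k\mapsto S_k(\pi/3)$ of $G$, and $\rho_\tau$ is obtained from it by
bending.

\subsection{The stabiliser of a mirror.}\label{sec-tree}

Let $\Delta_k=\la r_{k+1},r_{k+2}\ra$ and $H_k=\la s_k,\Delta_k\ra$. Killing
the other three generators retracts $G$ onto $H_k$, and shows that
$H_k=\la s_k\ra\times\Delta_k\cong\Z_6\times(\Z_4*\Z_4)$. The construction is
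symmetric in the indices, so we only describe $k=3$.

The group $\Delta_3$ acts through $D$ on the plane $\bn_3^\perp$. On this
plane we use the form $(\cdot,\cdot)=-\la\cdot,\cdot\ra$. The vectors
$$
\bv_1=(\bn_1+c\,\bn_3)/\sigma,\qquad \bv_2=(\bn_2+c\,\bn_3)/\sigma
$$
lie in $\bn_3^\perp$ and satisfy $(\bv_1,\bv_1)=(\bv_2,\bv_2)=1$ and
$(\bv_1,\bv_2)=c/(c-1)=\sqrt2$. The map $R_2$ fixes $\bv_1$ and multiplies
its orthogonal complement $\C\bm_2$ in $\bn_3^\perp$ by $i$. The map $R_1$
does the same with $\bv_2$ and $\C\bm_1$.

\begin{lemma}\label{lem-parabolic}
The map $R_1R_2$ is parabolic.
\end{lemma}

\begin{proof}
On $\bn_3^\perp$ each factor has the form $iI+(1-i)\Pi$, where $\Pi$ is the
orthogonal projection onto $\C\bv_2$ or $\C\bv_1$. So the product has
determinant $-1$ and trace $-2+2i(1-i)+2(1-i)^2=-2i$, and $-i$ is a double
eigenvalue. The product is not scalar, as the factors do not commute.
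\end{proof}

Let ${\mathcal T}$ be the Bass--Serre tree of $\Delta_3$. Its edges join
$g\la r_2\ra$ to $g\la r_1\ra$, for $g\in\Delta_3$. To these two vertices we
attach the vectors $D(g)\bv_1$ and $D(g)\bv_2$ respectively. We write
$\bv(V)$ for the vector attached to a vertex $V$.

\begin{lemma}\label{lem-tree}
Let $V$, $V'$ be vertices of ${\mathcal T}$ at distance $d$, and let
$\gamma=(\bv(V'),\bv(V))$. If $d=1$ then $\gamma=\sqrt2$. If $d=2$ then
$\gamma\in\{2+i,\,2-i,\,3\}$. If $d\ge3$ then $|\gamma|>3$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear. Suppose $V,V_0,V'$ are consecutive on a geodesic.
A non-trivial element of the stabiliser of $V_0$ takes $V$ to $V'$, so
\begin{equation}\label{eq-turn}
\bv(V')-\sqrt2\,\bv(V_0)=\zeta\bigl(\bv(V)-\sqrt2\,\bv(V_0)\bigr)
\quad\hbox{for some }\zeta\in\{i,-1,-i\}.
\end{equation}
This gives $\gamma=2-\zeta$. Since $|\sqrt2(1-\zeta)|\ge2$, it also shows
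that the successive values $\gamma_d$ along a geodesic satisfy
$|\gamma_{d+1}|\ge2|\gamma_d|-|\gamma_{d-1}|$. Thus they increase in modulus,
and $|\gamma_3|\ge2\sqrt5-\sqrt2>3$.
\end{proof}

\section{Discreteness}

The goal of this section is the following result.

\begin{theorem}\label{thm-discrete}
For $0\le\tau\le10^{-3}$ the representation $\rho_\tau$ of $K$ is discrete
and faithful, and its limit set is not the whole of $\partial\HdC$.
\end{theorem}

\subsection{The graph of mirrors.}

Let ${\mathcal G}$ be the graph whose vertices are the cosets $gH_k$, with
$gH_j$ adjacent to $gH_k$ for all $g\in G$ and $j\neq k$. It is connected,
because the $H_k$ generate $G$. To the vertex $N=gH_k$ we attach the vector
$\bn(N)=D(g)\bn_k$, which is well defined up to a scalar of modulus one.
Given a negative vector $\bx$, the \textit{height} of $N$ is
$$
h(N)=\bigl|\la\bx,\bn(N)\ra\bigr|\big/\sqrt{-\la\bx,\bx\ra}.
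$$

To describe the neighbours of $N=gH_3$, apply $D(g)^{-1}$ to all vectors, so
that $\bn(N)=\bn_3$. Each neighbour is $gs_3^mg'H_1$ or $gs_3^mg'H_2$, with
$m\in\Z_6$ and $g'\in\Delta_3$. It depends only on $m$ and on the vertex
$V=g'\la r_2\ra$, respectively $V=g'\la r_1\ra$, of ${\mathcal T}$. We denote
it by $N(m,V)$. If $V$ and $V'$ are adjacent in ${\mathcal T}$, then $N(m,V)$
and $N(m,V')$ are adjacent in ${\mathcal G}$.

We have $D(gs_3^m)=D(g)S_3(\alpha_m)$. Here $\alpha_m=m\pi/3$ for even $m$,
and $\alpha_m=m\pi/3\pm\tau$ for odd $m$, with a sign depending only on $g$.
Therefore the vector attached to $N(m,V)$ may be taken to be
\begin{equation}\label{eq-neighbour}
-c\,\bn_3+\sigma\bu,\qquad\hbox{where } \bu=e^{-i\alpha_m}\bv(V).
\end{equation}
As $\bx$ is negative and $\la\bu,\bu\ra=-1$, we have
$|\la\bx,\bu\ra|^2\ge-\la\bx,\bx\ra$. It follows that
\begin{equation}\label{eq-adjacent}
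h(N')+c\,h(N)\ge\sigma\qquad\hbox{whenever $N$ and $N'$ are adjacent.}
\end{equation}
If $h(N)\neq0$ we may scale $\bx$ so that $\bx=\bn_3-\by/\sigma$, with
$\by\in\bn_3^\perp$. Then
\begin{equation}\label{eq-ratio}
(\by,\by)>\sigma^2,\qquad
\frac{h\bigl(N(m,V)\bigr)}{h(N)}=\bigl|(\by,\bu)-c\bigr| .
\end{equation}
The disc ${\mathcal D}=\{p\in\C:|p-c|\le1\}$ lies in the sector
$|\arg p|\le\arcsin(1/c)<18^\circ$.

\subsection{Lowering peaks.}

\begin{proposition}\label{prop-peak}
Let $N'$ and $N''$ be neighbours of $N$ whose heights are at most $h(N)$.
Then $N'$ and $N''$ are equal, or are adjacent, or have a common neighbour of
height at most $\frac23h(N)$.
\end{proposition}

\begin{proof}
By \eqref{eq-adjacent} we have $h(N)\neq0$. Write $N'=N(m,V)$ and
$N''=N(m',V')$, and let $\bu$, $\bu'$ be the corresponding vectors in
\eqref{eq-neighbour}. Put
$$
p=(\by,\bu),\qquad p'=(\by,\bu'),\qquad \gamma=(\bu,\bu').
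$$
By \eqref{eq-ratio}, both $p$ and $p'$ lie in ${\mathcal D}$.

If $V=V'$ then $p'/p=e^{i(\alpha_{m'}-\alpha_m)}$. The argument of $p'/p$ is
less than $36^\circ$ in absolute value, so $m=m'$ and $N'=N''$. From now on
suppose $V\neq V'$, so that $|\gamma|>1$. The Gram determinant of $\by$,
$\bu$, $\bu'$ vanishes, since these vectors lie in a plane. Hence
\begin{equation}\label{eq-gram}
\sigma^2(|\gamma|^2-1)<(\by,\by)(|\gamma|^2-1)
=2{\rm Re}\bigl(\gamma p\overline{p'}\bigr)-|p|^2-|p'|^2 .
\end{equation}

\medskip\noindent\textit{Step 1: $|\gamma|$ is $\sqrt2$ or $\sqrt5$.}
The right hand side of \eqref{eq-gram} is at most
$2(|\gamma|-1)|p||p'|\le2(|\gamma|-1)(c+1)^2$. Thus
$$
|\gamma|<\frac{2(c+1)}{c-1}-1=4\sqrt2-3<3,
$$
and the claim follows from Lemma \ref{lem-tree}.

\medskip\noindent\textit{Step 2: $m=m'$.}
Write $p=P+Q$ and $p'=P-Q$. Then $|P-c|^2+|Q|^2\le1$, and in particular
$|Q|\le1<|P|$. Also
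$p\overline{p'}=|P|^2-|Q|^2+2i\,{\rm Im}(Q\overline P)$. So, whenever
${\rm Re}\,\gamma\le a$ and $|{\rm Im}\,\gamma|\le b$, inequality
\eqref{eq-gram} gives
\begin{equation}\label{eq-PQ}
\tfrac12\sigma^2(|\gamma|^2-1)<(a-1)|P|^2+2b|P||Q|-(a+1)|Q|^2 .
\end{equation}
Suppose $m\neq m'$. Then $\gamma$ is within $\sqrt5\,\tau<0.0023$ of
$\sqrt2\,\zeta$ or of $(2\pm i)\zeta$, where $\zeta^6=1$ and $\zeta\neq1$. Up
to complex conjugation, and to three decimal places, the numbers
$(2\pm i)\zeta$ are
$$
\pm1.866+1.232i,\qquad \pm0.134+2.232i,\qquad -2+i .
$$
Therefore we may take $(a,b)=(0.71,\,1.23)$ if $|\gamma|=\sqrt2$, and one of
$(0.14,\,2.24)$ and $(1.87,\,1.24)$ if $|\gamma|=\sqrt5$.

In the first two cases $a<1$. Maximising over $|P|$ bounds the right hand
side of \eqref{eq-PQ} by $\bigl(b^2/(1-a)-1-a\bigr)|Q|^2<4.7$. The left hand
side is at least $\sigma^2/2>5.3$, which is a contradiction.

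In the third case we use
$$
2|P||Q|\le\tfrac17|P|^2+7|Q|^2,\qquad |P|^2\le\tfrac54c^2+5|P-c|^2 .
$$
The right hand side of \eqref{eq-PQ} is then at most
$$
1.05|P|^2+5.81|Q|^2\le1.3125\,c^2+5.81\bigl(|P-c|^2+|Q|^2\bigr)<21.2 .
$$
The left hand side is $2\sigma^2>21.3$, which is again a contradiction.

\medskip\noindent\textit{Step 3: the common neighbour.}
If $|\gamma|=\sqrt2$ then $V$ and $V'$ are adjacent, and hence so are $N'$
and $N''$. If $|\gamma|=\sqrt5$, let $V_0$ be the vertex between $V$ and
$V'$. Then $N(m,V_0)$ is adjacent to both $N'$ and $N''$. Let
$p_0=(\by,e^{-i\alpha_m}\bv(V_0))$. Equation \eqref{eq-turn} holds with
$\zeta=\pm i$, and it gives
$$
(1-\overline\zeta)(\sqrt2\,p_0-c)=(p'-c)-\overline\zeta(p-c).
$$
Thus $|\sqrt2\,p_0-c|\le\sqrt2$, that is, $|p_0-c+1|\le1$. As the form on
$\bn_3^\perp$ has signature $(1,1)$, we also have
$|p_0|^2\ge(\by,\by)>c^2-1$. Consequently
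$$
(c-1)|p_0-c|^2=c\,|p_0-c+1|^2-|p_0|^2+c(c-1)<1 .
$$
So $|p_0-c|<(c-1)^{-1/2}<2/3$, and we conclude by \eqref{eq-ratio}.
\end{proof}

\begin{corollary}\label{cor-minimum}
Suppose that every neighbour of $N_0$ is higher than $N_0$. Then every vertex
$N\neq N_0$ is at least as high as some neighbour of $N_0$.
\end{corollary}

\begin{proof}
Take a path from $N_0$ to $N$. Call an interior vertex of the path a
\textit{peak} if it is at least as high as the two vertices next to it. By
\eqref{eq-adjacent}, a peak has height at least $\sigma/(c+1)$. Proposition
\ref{prop-peak} lets us either cut a peak out of the path, or replace it by a
vertex of at most two thirds of its height. Each such move lowers the sum of
the heights along the path by at least $\sigma/(3c+3)$. After finitely many
moves there is no peak. The first step of the resulting path goes up, and
therefore all its steps do.
\end{proof}

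\begin{proof}(Theorem \ref{thm-discrete}.)
Let $N_0=H_3$, and first take $\bx=\bv_1$. Then $h(N_0)=0$. By
\eqref{eq-adjacent} and Corollary \ref{cor-minimum}, every other vertex has
height at least $\sigma$. Suppose that $g_n\in K$ and that $\rho_\tau(g_n)$
tends to the identity. Then $h(g_nH_3)\to0$, so for large $n$ we have
$g_n\in H_3\cap K\subset\Delta_3$. Moreover $|(D(g_n)\bv_1,\bv_1)|\to1$. By
Lemma \ref{lem-tree}, for large $n$ we have $g_n\in\la r_2\ra\cap K=\{1\}$.
This proves that $\rho_\tau$ is discrete and faithful.

Now consider the null vector $\bx_0=\bn_3-e^{i\pi/6}\bv_1$. The points of
$\HdC$ near $[\bx_0]$ are given by $\bx=\bn_3-\by/\sigma$, where
$\by=y_1\bv_1+y_2\bm_2$ and $(y_1,y_2)$ is near $(\sigma e^{i\pi/6},0)$. We
restrict to the neighbourhood where $|y_1|-|y_2|>3.2$ and $\arg y_1$ is
within $10^\circ$ of $30^\circ$.

Let $N(m,V)$ be a neighbour of $N_0$, and put $p=(\by,\bu)$ as before. If
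$V=\la r_2\ra$ then $p=e^{i\alpha_m}y_1$, so $|\arg p|>18^\circ$. Otherwise
$\bv(V)=z_1\bv_1+z_2\bm_2$ with $|z_1|\ge\sqrt2$ and $|z_2|<|z_1|$, so
$|p|>3.2\sqrt2>c+1$. In both cases $p\notin{\mathcal D}$. By \eqref{eq-ratio}
and Corollary \ref{cor-minimum}, all heights are at least $h(N_0)>0$.

On the other hand, at an orbit point $\rho_\tau(g)[\bv_1]$ the vertex $gH_3$
has height zero. So this orbit avoids a neighbourhood of $[\bx_0]$, and
$[\bx_0]$ is not a limit point.
\end{proof}

\section{Constructing free groups from hexagon groups}

We now look for a homomorphism $K\longrightarrow\Z$ whose kernel is free of
finite rank and contains a power of $r_1r_2$.

\subsection{A cocycle.}

Let $X=K\backslash{\mathcal X}$, so that $\pi_1(X)=K$. Its $96$ hexagons are
indexed by $E$. For each $k$ it has $24$ edges labelled $r_k$ and $16$ edges
labelled $s_k$. Orient all edges according to the cyclic order of the sides
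fixed in Section \ref{sec-abstract}.

Write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false,
and represent $x$ by an element of $\{0,1,2,3\}$. Give the sides of the
hexagon $(x,y,\epsilon_1,\epsilon_2,\epsilon_3)$ the weights
\begin{eqnarray*}
\omega(r_k)&=&1+6\,[\epsilon_{k+1}\neq\epsilon_{k+2}]-6\,[y\equiv k\bmod 3],\\
\omega(s_k)&=&1-12\,\bigl[\epsilon_{k+1}\neq\epsilon_{k+2}\hbox{ and }
\epsilon_{k+1}=\lfloor x/2\rfloor\bigr].
\end{eqnarray*}
The first expression is unchanged on adding $e(r_k)$, and the second on
adding $e(s_k)$. So $\omega$ is a function on the edges of $X$. It never
vanishes. We call an edge \textit{negative} if its weight is negative.

\begin{lemma}\label{lem-weights}
\begin{enumerate}
\item The weights around each hexagon sum to zero. Each hexagon has either
one negative side, or exactly two, which are then adjacent.
\item At a vertex where the labels $r_j$ and $s_k$ meet, exactly one of the
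six edges labelled $r_j$ is negative, and exactly one of the four edges
labelled $s_k$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The side $r_k$ is negative exactly when $\epsilon_{k+1}=\epsilon_{k+2}$ and
$y\equiv k$. If all the $\epsilon_k$ are equal, then one side has weight $-5$
and the other five have weight $1$. Otherwise
$\epsilon_{k+1}=\epsilon_{k+2}\neq\epsilon_k$ for a unique $k$. The three
$r$-sides then have total weight $9$, and among them only $r_k$ can be
negative. The cyclic sequence $(\epsilon_1,\epsilon_2,\epsilon_3)$ changes
once from $0$ to $1$ and once from $1$ to $0$. So exactly one $s$-side is
negative, and the $s$-sides have total weight $-9$. The negative one is
$s_{k+1}$ or $s_{k+2}$, and is therefore adjacent to $r_k$. This proves
part 1.

For part 2, the six edges labelled $r_j$ are obtained from one of them by
adding multiples of $e(s_k)$. This makes $(\epsilon_k,y)$ run through
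$\Z_2\times\Z_3$. As $k\in\{j+1,j+2\}$, exactly one value gives a negative
edge. The four edges labelled $s_k$ are obtained by adding multiples of
$e(r_j)$. Two of them have $\epsilon_{k+1}\neq\epsilon_{k+2}$. These two have
the same $\epsilon_{k+1}$, and their values of $x$ differ by $2$. So exactly
one of them is negative.
\end{proof}

By part 1, $\omega$ is a cocycle. It defines a homomorphism
$\kappa:K\longrightarrow\Z$. Let $F$ be the kernel of $\kappa$.

\begin{lemma}\label{lem-values}
We have $\kappa(K)=6\Z$. The elements $(r_1r_2)^2$ and $[s_1^3,s_2^2]$ lie in
$F$.
\end{lemma}

\begin{proof}
Every weight is $1$ modulo $6$. A closed edge path in $X$ projects to a
closed path in the boundary of the model hexagon. Hence
$\kappa(K)\subset6\Z$.

Let $g=g_1g_2g_3g_4\in K$, where the factors lie alternately in $\la r_1\ra$
and $\la r_2\ra$. The sides $s_3$ of the hexagons $1$, $g_1$, $g_1g_2$,
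$g_1g_2g_3$ form a path in ${\mathcal X}$ from a vertex to its image under
$g$, and their orientations alternate. So $\pm\kappa(g)$ is the alternating
sum of their weights. The same holds for $\la s_1\ra$, $\la s_2\ra$ and the
sides $r_3$. We find:
$$
\begin{array}{c|c|c}
g&\hbox{weights}&\hbox{alternating sum}\\ \hline
(r_1r_2)^2&1,\ 1,\ 1,\ 1&0\\
{[s_1^3,s_2^2]}&-5,\ 1,\ 7,\ 1&0\\
{[s_1^2,s_2^2]}&-5,\ 1,\ 1,\ 1&-6
\end{array}
$$
The lemma follows.
\end{proof}

\subsection{The kernel is free.}

We use the following form of the Morse lemma of Bestvina and Brady
\cite[Section 2]{BB}. Let $Y$ be an affine cell complex. Let
$\Phi:Y\longrightarrow\R$ be affine on each cell, non-constant on each edge
and integer valued on vertices. The \textit{ascending} (respectively
\textit{descending}) link of a vertex is the part of its link coming from the
cells on which $\Phi$ attains its minimum (respectively maximum) at that
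vertex. If all these links are contractible, then the inclusion of each level
set of $\Phi$ in $Y$ is a homotopy equivalence.

\begin{proposition}\label{prop-free}
The group $F$ is free of rank $101$.
\end{proposition}

\begin{proof}
Let $Y=F\backslash{\mathcal X}$, an infinite cyclic cover of $X$. On $Y$ the
cocycle $\omega$ is the coboundary of an integer valued function $\Phi$ on
the vertices. By part 1 of Lemma \ref{lem-weights}, $\Phi$ has exactly one
local maximum and one local minimum around each hexagon. So we may realise
each hexagon as a convex Euclidean polygon, inscribed in a circle, on which
$\Phi$ is the vertical coordinate. This makes $Y$ an affine cell complex and
extends $\Phi$ to $Y$.

At a vertex, the edges with one label are all incoming and those with the
other label are all outgoing. The edges leading upwards are the negative
incoming edges and the positive outgoing edges. By part 2 of Lemma
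\ref{lem-weights}, they consist of one edge of the first kind and three or
five of the second. A local minimum on a hexagon is its minimum, so the
ascending link is the full subgraph of $K_{4,6}$ spanned by these edges. It
is $K_{1,3}$ or $K_{1,5}$, which is a tree. The same holds for the descending
link.

Thus $Y$ is homotopy equivalent to $\Phi^{-1}(t)$ for every $t$. The deck
group translates $\Phi$ by $6\Z$ and $X$ is finite, so $\Phi^{-1}(t)$ is a
finite graph. Hence $F$ is free of finite rank.

For $t\notin\Z$ this graph has $n_4(t)$ vertices of valence $4$, lying on
$r$-edges, and $n_6(t)$ vertices of valence $6$, lying on $s$-edges. So the
rank is $1+n_4(t)+2n_6(t)$. For each $k$, the $r_k$-edges of $X$ have weights
$-5,1,7$ with multiplicities $4,12,8$. The $s_k$-edges have weights $-11,1$
with multiplicities $4,12$. An edge of $X$ of weight $\omega$ contributes
$|\omega|/6$ to the average number of vertices over $t\in[0,6]$. The averages
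of $n_4$ and $n_6$ are therefore $3\cdot88/6=44$ and $3\cdot56/6=28$, and the
rank is $101$.
\end{proof}

\subsection{Infinitely many cusps.}

\begin{theorem}\label{thm-main}
For $0\le\tau\le10^{-3}$, the restriction of $\rho_\tau$ to the free group
$F$ of rank $101$ has the following properties:
\begin{itemize}
\item it is discrete and faithful, with non-empty domain of discontinuity;
\item it has infinitely many parabolic classes.
\end{itemize}
Different values of $\tau$ give non-conjugate representations of $F$.
\end{theorem}

Since a geometrically finite group has finitely many cusps \cite{Bow}, this
implies:

\begin{corollary}
There are finitely generated, discrete, free subgroups of ${\rm PU}(2,1)$
which have non-empty domain of discontinuity and are geometrically infinite.
\end{corollary}

\begin{proof}(Theorem \ref{thm-main}.)
The first property follows from Theorem \ref{thm-discrete}.

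Let $g_0=(r_1r_2)^2$. By Lemmas \ref{lem-values} and \ref{lem-parabolic},
$g_0$ lies in $F$ and $\rho_\tau(g_0)$ is parabolic. Let $\xi$ be its fixed
point. The stabiliser $K_\xi$ is virtually nilpotent, being the stabiliser of
a parabolic fixed point in a discrete group. As $K$ is torsion-free and word
hyperbolic, $K_\xi$ is infinite cyclic. It contains $g_0$, so
$\kappa(K_\xi)=0$.

Choose $g\in K$ with $\kappa(g)=6$. For each $n\in\Z$, the element
$g^ng_0g^{-n}$ lies in $F$ and acts as a parabolic map fixing $g^n\xi$.
Suppose $g'\in F$ takes $g^n\xi$ to $g^m\xi$. Then $g^{-m}g'g^n\in K_\xi$,
and applying $\kappa$ gives $m=n$. So the points $g^n\xi$ lie in different
$F$-orbits, and the elements $g^ng_0g^{-n}$ determine different parabolic
classes.

Finally, the element $[s_1^3,s_2^2]$ of $F$ is sent to
$[S_1(\pi+\tau),S_2(2\pi/3)]\in{\rm SU}(2,1)$. Expanding the product of
reflections gives
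$$
\tr\,[S_1(\alpha),S_2(\beta)]=3+|e^{i\alpha}-1|^2\,|e^{i\beta}-1|^2\,c^2\sigma^2 .
$$
In our case this is $3+6(1+\cos\tau)c^2\sigma^2$, whose modulus determines
$\tau$.
\end{proof}

\section{Two generator groups}

This section does not depend on the previous ones. We write $F_2=\la a,b\ra$,
and denote the images of $a$ and $b$ by $A$ and $B$.

\subsection{Pinching infinitely many words.}

The idea is to realise the automorphism $(a,b)\mapsto(ab,b)$ by conjugation
by a complex reflection. The same thing happens for the normal free subgroup
of the four strand braid group under the Burau representation.

Let $\lambda$ and $t$ be non-zero complex numbers. Let $A$ be the companion
matrix of $(T-\lambda)^2(T-\lambda^{-2})$ in a basis
$\be_{-1},\be_0,\be_1$, and put $\be_k=A^k\be_0$ for all $k\in\Z$. Let
$\ell_0$ be the linear form giving the coefficient of $\be_0$ in this basis.
Put $\ell_j=\ell_0A^{-j}$ and $g_k=\ell_0(\be_k)$. Then
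$\ell_j(\be_k)=g_{k-j}$, and
\begin{equation}\label{eq-recurrence}
g_{\pm1}=0,\quad g_0=1,\quad
g_{k+3}=(2\lambda+\lambda^{-2})g_{k+2}-(\lambda^2+2\lambda^{-1})g_{k+1}+g_k .
\end{equation}
Define
$$
Z_k(\bz)=\bz+(t-1)\ell_k(\bz)\be_k,\qquad B=Z_0Z_1^{-1}.
$$
We have $AZ_kA^{-1}=Z_{k+1}$. As $g_{\pm1}=0$, the maps $Z_k$ and $Z_{k+1}$
commute.

\begin{theorem}\label{thm-rank2}
Let $|\lambda|=|t|=1$ and $\lambda^3\neq-1$.
\begin{enumerate}
\item The matrices $A$ and $B$ have determinant $1$ and preserve a Hermitian
form of signature $(2,1)$. For every $n\in\Z$ the map $AB^n$ is parabolic.
\item If $\lambda$ and $t$ are algebraically independent over ${\mathbb Q}$,
then the representation $a\mapsto A$, $b\mapsto B$ of $F_2$ is faithful.
\end{enumerate}
\end{theorem}

The traces $\tr A=2\lambda+\lambda^{-2}$ and $\tr B=1+t+t^{-1}$ show that
both parameters are effective. The elements $ab^n$ determine different
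parabolic classes, as one sees in the abelianisation. Since $F_2$ has trivial
centre, a faithful representation remains faithful in ${\rm PU}(2,1)$.

For the proof we need a combinatorial lemma. Consider a sequence of integers
$k_0,\ldots,k_{n+1}$, with $n\ge1$, such that:
\begin{itemize}
\item[(a)] $k_0=k_{n+1}\le k_j-2$ for $1\le j\le n$;
\item[(b)] between any two equal terms there is a term differing from them by
at least $2$.
\end{itemize}
A \textit{route} is a set of indices containing $0$ and $n+1$, regarded as a
subsequence. Its \textit{score} is the sum of $\max(0,k-k'-1)$ over its steps
from a term $k$ to the next term $k'$.

\begin{lemma}\label{lem-route}
The maximal score is positive. Among the routes of maximal score, exactly one
has the least number of terms, and all its steps have size at least $2$.
\end{lemma}

\begin{proof}
By (a), any route with three terms has positive score. Let $J$ be a route of
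maximal score with the least number of terms. Deleting a term that lies
weakly between its two neighbours does not lower the score. So $J$ goes
strictly up and strictly down alternately, beginning upwards and ending
downwards. By (a), a step of size $1$ would join two interior terms, and
deleting both of them would not lower the score. So all steps have size at
least $2$.

Consider the terms omitted during one step of $J$. Their values lie weakly
between those of the two ends of the step. Otherwise we could raise a peak or
lower an interior valley of $J$, and so increase the score. During an upward
step there is no pair of omitted terms, consecutive or not, falling by $2$ or
more. During a downward step there is no such pair rising by $2$ or more. In
either case inserting the pair would increase the score. Together with (b),
this shows that the omitted values lie strictly between those of the two
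ends.

Hence each term of $J$ determines the next. From a valley, read the sequence
until it first lies at least $2$ below its running maximum. The next term of
$J$ is the unique largest term read. From a peak, read until the sequence
first lies at least $2$ above its running minimum, or until it ends. The next
term of $J$ is the unique smallest term read.
\end{proof}

\begin{proof}(Theorem \ref{thm-rank2}.)
For $|\lambda|=1$ the sequence $\overline{g_{-k}}$ also satisfies
\eqref{eq-recurrence}, so $g_{-k}=\overline{g_k}$. Therefore
$\la\be_k,\be_j\ra=g_{k-j}$ defines an $A$-invariant Hermitian form. The unit
vector $\be_0$ is orthogonal to the unit vectors $\be_{\pm1}$, and
$|\la\be_1,\be_{-1}\ra|=|2+\lambda^3|>1$. So the signature is $(2,1)$.

The $Z_k$ are complex reflections of determinant $t$ for this form. Hence
$A,B\in{\rm SU}(2,1)$. A companion matrix with a repeated eigenvalue is not
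diagonalisable, so $A$ is parabolic. Part 1 now follows from
$$
AB^n=AZ_0^nZ_1^{-n}=Z_1^nAZ_1^{-n}.
$$

For part 2, note that all the matrices have entries in
$\Z[\lambda^{\pm1},t^{\pm1}]$, so we may treat $\lambda$ and $t$ as
indeterminates. A word with exponent sum $m\neq0$ in $a$ becomes $A^m\neq I$
at $t=1$. The remaining words form the free group on the elements
$a^kba^{-k}$, which are sent to $Z_kZ_{k+1}^{-1}$. In the group
$$
{\mathcal A}=\la z_k\ (k\in\Z)\ |\ [z_k,z_{k+1}]=1\ra
$$
the elements $z_kz_{k+1}^{-1}$ freely generate a free group. This is the
presentation of Dicks and Leary \cite{DL} for the Bestvina--Brady group of a
tree. So it suffices to show that $z_k\mapsto Z_k$ is injective on
${\mathcal A}$.

Write a non-trivial element of ${\mathcal A}$ as
$z_{k_1}^{m_1}\cdots z_{k_n}^{m_n}$ with $n$ minimal, and let $M$ be its
image. Choose $k_0=k_{n+1}$ so that (a) holds. Minimality of $n$ gives (b),
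and also $m_j\ne0$. Put $\gamma_k=\lambda^{-k}g_k$. We expand the product of
reflections, as in the trace formulas of \cite{Pr}:
\begin{equation}\label{eq-expansion}
\ell_{k_0}(M\be_{k_0})=\sum_J\
\prod_{\substack{j\in J\\ 1\le j\le n}}(t^{m_j}-1)
\prod_{\substack{\text{steps }k\to k'\\ \text{of }J}}\gamma_{k'-k}\,,
\end{equation}
where $J$ runs over all routes. The powers of $\lambda$ cancel because
$k_0=k_{n+1}$.

With $\Lambda=\lambda^3$, the recurrence \eqref{eq-recurrence} reads
$$
\Lambda\gamma_{k+3}-(2\Lambda+1)\gamma_{k+2}+(\Lambda+2)\gamma_{k+1}-\gamma_k=0 .
$$
By induction in each direction, for $k\ge2$ the leading term in $\Lambda$ of
$\gamma_k$ is the constant $1-k$, and that of $\gamma_{-k}$ is
$-2\Lambda^{k-1}$. So a route with a step of size $1$ contributes zero to
\eqref{eq-expansion}. The contribution of any other route has degree in
$\Lambda$ equal to its score. It vanishes at $t=1$ to order equal to the
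number of interior terms of the route.

Let $d>0$ be the maximal score. By Lemma \ref{lem-route}, the coefficient of
$\Lambda^d$ in \eqref{eq-expansion} has exactly one summand of least order at
$t=1$. So this coefficient is non-zero, and $M\neq I$.
\end{proof}

\subsection{An eighth word.}

We first recall what we need from \cite[Sections 2.1 and 4]{PW1}. Let
$f(\zeta)=|\zeta|^4-8{\rm Re}(\zeta^3)+18|\zeta|^2-27$. An element $M$ of
${\rm SU}(2,1)$ is regular elliptic if $f(\tr M)<0$. If $f(\tr M)=0$, its
eigenvalues are $\mu,\mu,\mu^{-2}$ with $|\mu|=1$.

For $\theta,\phi\in[-\pi/4,\pi/4]$ and $\psi\in[0,\pi/2]$, Parker and Will
define elements $J_1$, $J_2$ of ${\rm SU}(2,1)$ of order $3$ and trace $0$.
They put $A=J_1J_2$ and $B=J_2J_1$. These words generate a free normal
subgroup of index $3$ in $\Z_3*\Z_3$. In terms of
$$
x+iy=4\sqrt{\cos2\theta\cos2\phi}\;e^{2i\psi},\qquad z=4\cos(\theta-\phi),
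$$
the traces $u=\tr(J_1J_2)$, $v=\tr(J_1J_2^{-1})$ and $w=\tr[J_1,J_2]$ are
\begin{equation}\label{eq-uvw}
\begin{gathered}
u=2e^{-2i(\theta+\phi)/3}+e^{4i(\theta+\phi)/3},\qquad
v=e^{i(\theta-\phi)/3}(z-x),\\
w=3+\tfrac14\bigl((x-z)(3x-z)+y^2+2i(x-z)y\bigr).
\end{gathered}
\end{equation}
Their one parameter family is given by $f(v)=f(w)=0$. On it $J_1J_2$,
$J_1J_2^{-1}$ and $[J_1,J_2]$ are parabolic. Each word in \eqref{eq-seven} is
conjugate in $\Z_3*\Z_3$ to a power of one of these three.

We consider the word
$$
W=J_1J_2J_1J_2J_1^{-1}J_2J_1^{-1}J_2^{-1}.
$$
It is cyclically reduced of length $8$ and is not a proper power. So $W^3$ is
a non-trivial word in $A$ and $B$, and no non-trivial power of it is
conjugate to a power of a word in \eqref{eq-seven}.

\begin{theorem}\label{thm-eighth}
The family of Parker and Will contains:
\begin{itemize}
\item an arc on which $W$ is regular elliptic, so that the representation of
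$F_2$ is not both discrete and faithful;
\item a group in which $W$ is parabolic, so that $W^3$ gives an eighth
parabolic class.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem-traces}
We have $\tr(WJ_2)=w$ and
$$
\tr W=u\bar v(w+2)-uv^2-\bar u^2\bar v,\qquad
\tr(WJ_2^{-1})=u^2\bar v^2-\bar uv\bar w+\overline{\tr W}.
$$
\end{lemma}

\begin{proof}
Write $S=J_1$ and $T=J_2$. The first formula holds because $WT$ is conjugate
to $[S,T]$. For the others we use the Cayley--Hamilton identity
$M^2=(\tr M)M-\overline{\tr M}\,I+M^{-1}$. It gives
$\tr(STST^{-1})=\tr((ST)^2T)=uv$. Replacing $(S,T)$ by $(T,S)$ and by
$(S^{-1},T)$, we get $\tr(TSTS^{-1})=u\bar v$ and $\tr U=\bar u\bar v$, where
$U=S^{-1}TS^{-1}T^{-1}$. Next,
$$
\tr(STU)=\tr\bigl((TS^{-1})^2T^{-1}S\bigr)=\bar vw-v^2+\bar v,\qquad
\tr\bigl((ST)^{-1}U\bigr)=\tr(TSTS^{-1})=u\bar v .
$$
Applying the identity to $W=(ST)^2U$ now gives $\tr W$.

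Finally, $WT^{-1}=(ST)^2(S^{-1}T)^2$. Expand both squares, using
$\tr(ST\cdot S^{-1}T)=u\bar v$ and $\tr((ST)^{-1}S^{-1}T)=0$. The result is
$u^2\bar v^2-u^2v-\bar u\bar v^2+2\bar uv$, which is the stated expression.
\end{proof}

\begin{proof}(Theorem \ref{thm-eighth}.)
For $s\in[0.858,\,0.860]$ define $p>q$ by
$$
p+q=(2s+1)^2,\qquad pq=\tfrac{27}{2}+8(1-s)^3(1+s).
$$
On this interval $(p+q)^2-4pq$ increases from $0.244\ldots$ to
$0.572\ldots$, so $p$ and $q$ are real and lie in $(3,5)$. Put
$$
z=\frac{q^2+18q-27}{2q^{3/2}},\qquad x=z-\sqrt q,\qquad y=\sqrt{2p-27/q}.
$$
Then $z>0$, $16-z^2=(q-1)(9-q)^3/(4q^3)>0$ and $z^2-x^2-y^2=18-2p$. Choose
$\theta\pm\phi$ in $(-\pi/2,\pi/2)$ with
$$
4\cos(\theta-\phi)=z,\qquad 8\sin^2(\theta+\phi)=9-p .
$$
Then $16\cos2\theta\cos2\phi=x^2+y^2>0$ and $\cos2\theta+\cos2\phi>0$. So
$|\theta|,|\phi|<\pi/4$, and some $\psi\in(0,\pi/2)$ gives these values of
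$x$ and $y$. From \eqref{eq-uvw} we obtain
$$
|u|^2=p,\quad |v|^2=q,\quad f(v)=0,\quad
w=2e^{i\alpha}+e^{-2i\alpha}\ \hbox{ with }\cos\alpha=s .
$$
Thus $f(w)=0$, and the group belongs to the family.

The signs of $\theta+\phi$ and $\theta-\phi$ are still free, and they do not
affect $w$. Choose them so that ${\rm Im}\,u$, ${\rm Im}\,v$ and
${\rm Im}\,w$ have the same sign. We then have a continuous path in the
family. Up to simultaneous complex conjugation, which does not affect $f$,
its endpoints have the following rounded values:
$$
\begin{array}{c|c|c}
 & s=0.858 & s=0.860\\ \hline
p,\ q & 3.9357,\ 3.4409 & 4.0777,\ 3.3207\\
u & 1.9727+0.2099i & 2.0096+0.1983i\\
v & 1.8375+0.2543i & 1.8027+0.2663i\\
w & 2.1883+0.1459i & 2.1992+0.1429i\\
\tr W & 2.226+0.011i & 2.265-0.279i\\
f(\tr W) & -1.5 & 5.1
\end{array}
$$
So $W$ is regular elliptic for $s$ near $0.858$. There the map $W^3$ fixes a
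point of $\HdC$, so it either has finite order or generates a non-discrete
group. This proves the first statement.

By continuity, $f(\tr W)=0$ for some $s$ in the interval. Suppose that $W$ is
diagonalisable there, with eigenvalues $\mu,\mu,\mu^{-2}$. Then
$W+\mu^{-1}W^{-1}$ is scalar. Multiplying by $J_2$ and taking traces, we get
$$
|w|=|\tr(WJ_2)|=|\tr(W^{-1}J_2)|=|\tr(WJ_2^{-1})| .
$$
Throughout the interval $|uv|>3.67$ and $|w|<2.21$. Also $|\tr W|\le3$. So
Lemma \ref{lem-traces} gives
$$
|\tr(WJ_2^{-1})|\ge|uv|\bigl(|uv|-|w|\bigr)-3>2.35>|w| .
$$
This is a contradiction. Hence $W$ is parabolic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ap} B.~Apanasov, \textit{Geometry and topology of complex hyperbolic
and CR-manifolds}, arXiv:math/9701212.

\bibitem{BB} M.~Bestvina and N.~Brady, \textit{Morse theory and finiteness
properties of groups}, Invent. Math. 129 (1997).

\bibitem{Bou} M.~Bourdon, \textit{Immeubles hyperboliques, dimension conforme
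et rigidit\'e de Mostow}, Geom. Funct. Anal. 7 (1997).

\bibitem{Bow} B.~H.~Bowditch, \textit{Geometrical finiteness with variable
negative curvature}, Duke Math. J. 77 (1995).

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \textit{Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem{DL} W.~Dicks and I.~J.~Leary, \textit{Presentations for subgroups of
Artin groups}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{Gol} W.~M.~Goldman, \textit{Complex hyperbolic geometry}, Oxford
University Press, 1999.

\bibitem{GoPr} K.~Gongopadhyay and A.~Pratoussevitch, \textit{Trapping
regions and a short proof of the Goldman--Parker conjecture},
arXiv:2611.34289.

\bibitem{Gra} J.~Granier, \textit{Groupes discrets en g\'eom\'etrie
hyperbolique: aspects effectifs}, thesis, Universit\'e de Fribourg, 2015.

\bibitem{JNW} K.~Jankiewicz, S.~Norin and D.~T.~Wise, \textit{Virtually
fibering right-angled Coxeter groups}, arXiv:1711.11505.

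\bibitem{K1} M.~Kapovich, \textit{On the absence of Sullivan's cusp
finiteness theorem in higher dimensions}, Amer. Math. Soc. Transl. Ser.~2,
163 (1995).

\bibitem{K2} M.~Kapovich, \textit{Lectures on complex hyperbolic Kleinian
groups}, arXiv:1911.12806.

\bibitem{KP} M.~Kapovich and L.~Potyagailo, \textit{On the absence of
finiteness theorems of Ahlfors and Sullivan for Kleinian groups in higher
dimensions}, Siberian Math. J. 32 (1991).

\bibitem{MX} J.~Ma and B.~Xie, \textit{The Menger curve and spherical CR
uniformization of a closed hyperbolic 3-orbifold}, arXiv:2201.04765.

\bibitem{PW1} J.~R.~Parker and P.~Will, \textit{Complex hyperbolic free
groups with many parabolic elements}, arXiv:1312.3795.

\bibitem{PW2} J.~R.~Parker and P.~Will, \textit{A complex hyperbolic Riley
slice}, Geom. Topol. 21 (2017); arXiv:1510.01505.

\bibitem{Pr} A.~Pratoussevitch, \textit{Traces in complex hyperbolic triangle
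groups}, arXiv:math/0402153.

\bibitem{Sch} R.~E.~Schwartz, \textit{Ideal triangle groups, dented tori, and
numerical analysis}, Ann. of Math. 153 (2001).

\bibitem{Su} D.~Sullivan, \textit{A finiteness theorem for cusps}, Acta Math.
147 (1981).

\bibitem{Wi} D.~T.~Wise, \textit{Morse theory, random subgraphs, and
incoherent groups}, Bull. Lond. Math. Soc. 43 (2011).

\end{thebibliography}

\end{document}
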